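\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\sD}{\mathsf D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

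\title{The inviscid limit for rigid bodies moving freely in a Navier--Stokes fluid, for data analytic near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sueur \cite{Sueur} proved that a rigid body and a viscous incompressible fluid, coupled by the no-slip condition, follow the Euler--rigid body system in the inviscid limit, provided that the energy dissipated near the body tends to zero. Whether this hypothesis holds has remained open, even for analytic data and for a body released from rest. We prove the inviscid limit for short times with no hypothesis on the solutions. The result covers any finite number of bodies with analytic boundaries, in two or three dimensions, in a container or in the whole space. The initial velocity has to be analytic only near the solid surfaces. The velocity converges in $L^2$ at the rate $\nu^{1/4}$, the positions and velocities of the bodies converge at the rate $\nu^{1/2}$, and both rates are optimal. For potential data, this derives Kirchhoff's equations from the no-slip Navier--Stokes equations.
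\end{abstract}

\section{Introduction}

We study $N$ rigid bodies that move freely in an incompressible fluid of small viscosity $\nu\in(0,1]$. Let $d\in\{2,3\}$, and let $\cO$ be either $\R^d$ or a bounded domain. The bodies initially occupy disjoint sets $S_1,\dots,S_N\subset\cO$, each the closure of a bounded domain. We assume that each $\pt S_i$, and $\pt\cO$ if it is nonempty, is a connected real-analytic hypersurface. The $i$-th body moves by
\[
q_i(t,x)=h_i(t)+R_i(t)x,\qquad R_i(t)\in SO(d),\qquad q_i(0,x)=x .
\]
We regard $q=(h_i,R_i)_{i\le N}$ as a point of a Euclidean space, and write
\[
S_i(t)=q_i(t,S_i),\qquad S(t)=\bigcup_iS_i(t),\qquad \Omega(t)=\cO\setminus S(t),\qquad \Omega_0=\Omega(0).
\]
The density $\varrho$ equals $1$ in the fluid. On the bodies it is bounded above and below by positive constants, and it moves with them. The velocity $u$ is extended to the bodies by $u(t,q_i(t,x))=\dot q_i(t,x)$.

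Let $D_t=\pt_t+u\cdot\nabla$, computed separately in the fluid and in each body. Let $\DD u$ be the symmetric gradient and $n$ the unit normal pointing into the fluid. The equations are
\begin{equation}\label{NS}
\begin{gathered}
D_tu+\nabla p=\nu\Delta u,\qquad \div u=0\qquad\text{in }\Omega(t),\\
\int_{S_i(t)}\varrho\,D_tu\cdot\xi=\int_{\pt S_i(t)}(2\nu\DD u-pI)n\cdot\xi+\int_{S_i(t)}(\varrho-1)\,g\cdot\xi ,
\end{gathered}
\end{equation}
for each $i$ and each rigid velocity field $\xi$. The second line is Newton's law for the linear and angular momenta. The constant vector $g$ is gravity, and the hydrostatic pressure has been subtracted from $p$. Set
\[
\cH_{q(t)}=\{\phi\in L^2(\cO):\ \div\phi=0,\ \ \phi\cdot n|_{\pt\cO}=0,\ \ \DD\phi=0\text{ in }S(t)\},\qquad \cV_q=\cH_q\cap H^1_0(\cO).
\]
We omit the subscript when $q=\id$. For $\nu>0$ we impose the no-slip condition, that is, $u(t)\in\cV_{q(t)}$. The \emph{Euler--rigid body system} is \eqref{NS} with $\nu=0$ and $u(t)\in\cH_{q(t)}$, so that only the normal velocity is continuous.

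The question is whether the viscous solutions $(u^\nu,q^\nu)$ converge to an inviscid solution $(u,q)$ as $\nu\to0$. The two boundary conditions differ, so a boundary layer forms on each solid surface. Sueur \cite{Sueur} extended Kato's criterion \cite{Kato} to one body in $\R^3$: convergence in the energy norm is equivalent to
\begin{equation}\label{kato}
\nu\int_0^T\!\!\int_{\{\dist(x,S^\nu(t))<c\nu\}}|\DD u^\nu|^2\,dx\,dt\longrightarrow0 .
\end{equation}
He also raised the problem of treating several bodies or a container, where no rigid change of frame fixes the fluid domain. Condition \eqref{kato} is a hypothesis on the unknown solutions. Here we prove convergence, in all of these geometries, from assumptions on the data alone.

\subsection{Previous results}

\noindent\underline{When the boundary is fixed}: Sammartino and Caflisch \cite{SC} proved the inviscid limit in a half-space for analytic data, and Maekawa \cite{Mae} proved it for planar vorticity supported away from the wall. Wang, Wang and Zhang \cite{WWZ} gave an energy proof for analytic data, and Nguyen and Nguyen \cite{NN1} gave a proof that needs no boundary layer expansion. Kukavica, Vicol and Wang \cite{KVW} showed that analyticity near the wall is enough; see \cite{FW} for the three-dimensional half-space. This class of data was treated in bounded planar domains in \cite{BNNT} and outside a disk in \cite{NN2}. For Sobolev data the problem is open, and boundary layers can be strongly unstable \cite{GN}.

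\medskip\noindent\underline{When the bodies move freely}: Local strong solutions of \eqref{NS} are constructed in \cite{Tak,CT}, on a time interval that depends on $\nu$. For the inviscid system see \cite{GST,GLMS}. Planas and Sueur \cite{PS} proved the inviscid limit under Navier slip conditions, for which the layer is weak. Under the no-slip condition, the results that we know of are conditional, as are \cite{Sueur} and its recent compressible counterpart \cite{BNR}, or concern a body of vanishing size \cite{You}. We know of no earlier unconditional result for a free body of fixed size and general shape.

\subsection{Conormal derivatives}

Let $\Gamma=\pt\Omega_0$. Fix $\delta\in(0,1/4)$ so small that $(y,z)\mapsto y+zn(y)$ is an analytic diffeomorphism of $\Gamma\times[-8\delta,8\delta]$ onto its image. We set $U_a=\{0<z<a\}$ and $U=U_{4\delta}$, and extend the normal by $n=\nabla z$. Let $Z_1,\dots,Z_d$ be the tangential projections onto $\Gamma$ of the coordinate vectors of $\R^d$, viewed as vector fields in the variable $y$, and let $Z_0=z\pt_z$. The fields $Z_1,\dots,Z_d$ commute with $z$ and $\pt_z$. For a word $\alpha\in\{0,\dots,d\}^m$ we put $|\alpha|=m$ and $Z^\alpha=Z_{\alpha_1}\cdots Z_{\alpha_m}$. These operators act on vectors componentwise.

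\subsection{Main results}

\begin{definition}
A field $u_0\in\cV$ is \emph{admissible with constant $K_0$} if it belongs to $H^k(\Omega_0)$ for every $k$, and
\begin{equation}\label{adm}
\|u_0\|_{L^2(\cO)}+\|u_0\|_{H^{13}(\Omega_0\setminus \overline{U_\delta})}\le K_0,\qquad
\|Z^\alpha u_0\|_{L^\infty(U_{2\delta})}\le K_0^{|\alpha|+1}|\alpha|!\quad\text{for all }\alpha .
\end{equation}
\end{definition}

The constant $K_0$ does not control $\pt_zu_0$ on $\Gamma$, so admissible data may contain arbitrarily thin boundary layers.

\begin{theorem}\label{thm1}
There are $T,C>0$, depending only on $K_0$, $\delta$, $g$, the geometry and the densities, with the following property. For every $\nu\in(0,1]$ and every datum that is admissible with constant $K_0$, the strong solution of \eqref{NS} exists on $[0,T]$ without collision, and
\begin{equation}\label{lip}
\|u^\nu(t)\|_{L^\infty(\cO)}\le C,\qquad \int_0^t\|\nabla u^\nu(s)\|_{L^\infty(\cO)}\,ds\le C\sqrt{t/\nu}\qquad(0\le t\le T).
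\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $u_0^\nu$ be admissible with a common constant $K_0$. Assume that $\kappa_\nu=\|u_0^\nu-u_0\|_{L^1(\cO)}\to0$ for some $u_0\in\cH\cap W^{4,\infty}(\Omega_0)$. Then the Euler--rigid body system has a unique solution $(u,q)$ on $[0,T]$ with datum $u_0$ such that $u\in L^\infty_t(H^1\cap W^{1,\infty})(\Omega(t))$ and $D_tu\in L^1_tL^2(\cO)$. For $0\le t\le T$,
\begin{equation}\label{rate}
\begin{aligned}
\|u^\nu(t)-u(t)\|_{L^2(\cO)}^2+\nu\int_0^t\|\nabla u^\nu\|_{L^2(\cO)}^2\,ds&\le C\big(\sqrt{\nu t}+\kappa_\nu\big),\\
|q^\nu(t)-q(t)|+|\dot q^\nu(t)-\dot q(t)|&\le C\big(\sqrt{\nu t}+\kappa_\nu\big),
\end{aligned}
\end{equation}
where $C$ depends only on $u_0$ and on the quantities listed in Theorem \ref{thm1}. In particular, \eqref{kato} holds.
\end{theorem}

The two systems may also start from the same datum, even if that datum slips along $\Gamma$.

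\begin{corollary}\label{cor}
Let $u_0\in\cH$ belong to $H^k(\Omega_0)$ for every $k$, and let $u_0|_{\Omega_0}$ be real-analytic up to the boundary in a neighborhood of $\Gamma$. There are $T,C>0$ such that, for each $\nu\in(0,1]$, system \eqref{NS} has a solution $u^\nu\in C([0,T];L^2(\cO))$ with $u^\nu(0)=u_0$. It is strong on every interval $[\tau,T]$ with $\tau>0$, and it satisfies \eqref{lip} and \eqref{rate} with $\kappa_\nu=0$.
\end{corollary}

\begin{remark}
Suppose that $u_0$ is a gradient in $\Omega_0$. This includes $u_0=0$, which describes bodies released from rest under gravity. By Kelvin's theorem $u(t)$ remains a gradient, so $q$ solves the classical ordinary differential equations of Kirchhoff and Kelvin \cite[Chapter VI]{Lamb}. These equations therefore give the viscous trajectories up to $O(\sqrt\nu)$ on $[0,T]$. Both rates in \eqref{rate} are optimal; see Section \ref{sec-sharp}.
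\end{remark}

\subsection{Difficulties and main ideas}

The term $u\cdot\nabla u$ loses one conormal derivative in the layer, which calls for analytic norms. But the domain is unknown and depends on $\nu$, and the usual map onto a fixed domain \cite{IW} uses cut-off functions, which destroy analyticity. We therefore propagate analyticity only in a collar around each body, in the frame of that body. Elsewhere we use Sobolev estimates in the laboratory frame. The two regions overlap, and each estimate controls the localization errors of the other. This coupling of analytic and Sobolev estimates comes from \cite{KVW} and, in normal coordinates at a curved wall, from \cite{BNNT,NN2}. As in \cite{NN1,NN2}, convergence is deduced from a bound on the wall stress, with no Prandtl expansion.

Those papers use the Green function of a boundary value problem for the vorticity. We work with the velocity. As Masmoudi and Rousset \cite{MR} did for Navier conditions, we combine conormal energy estimates with a maximum principle, here in the form of Bernstein's method. The analytic norms are localized by powers of a distance function, in the manner of \cite{MN}.

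The main obstacle is the part of the pressure generated by viscosity at the wall. At high frequencies it is as strong as the viscous term \cite{LLP}, and it also drives the accelerations of the bodies. We keep only about $\nu^{-1}$ derivatives in the norms; viscosity-dependent truncations of Gevrey norms appear in \cite{GMM}. With this truncation, the viscous pressure is bounded by the geometric mean of two dissipation norms (Lemma \ref{lem-wall}). The positivity of the added mass then gives the same bound for the accelerations.

Finally, the energy method gives only the rate $\nu^{1/4}$ for the bodies. We reach $\nu^{1/2}$ by a second estimate in a negative norm, in which the layer has size $\nu^{1/2}$.

\section{Moving frames and near boundary analytic norms}

\subsection{The equations in the frames of the bodies}

Given rigid velocity fields $\xi=(\xi_1,\dots,\xi_N)$, cut off their polynomial stream functions or vector potentials. This gives a smooth solenoidal field $\Lambda[\xi]$, linear in $\xi$, which equals $\xi_i$ within distance $6\delta$ of $S_i$ and vanishes at distance more than $7\delta$ from the bodies. For $q=(\exp\xi_i)_i$ in a small compact neighborhood $\cQ$ of the identity, let $X_q$ be the time-one flow of $\Lambda[\xi]$. It preserves volume and depends smoothly on $q$. We take $\cQ$ so small that $|X_q-\id|\le\delta$ and $X_q=q_i$ within distance $5\delta$ of $S_i$.

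A solution with $q(t)\in\cQ$ is called \emph{strong} on $[0,t_0]$ if $\nabla p\in L^2_tL^2_x$ and
\[
v=(\nabla X_q)^{-1}u\circ X_q\in \mathbb E:=H^1(0,t_0;\cH)\cap C([0,t_0];\cV)\cap L^2(0,t_0;H^2(\Omega_0)).
\]
Then $q\in H^2(0,t_0)$, and
\[
\frac12\frac{d}{dt}\int_\cO\varrho|u|^2+\nu\int_\cO|\nabla u|^2=\int_{S(t)}(\varrho-1)\,g\cdot u .
\]
Hence there is $T_0>0$, independent of $\nu$, such that
\begin{equation}\label{energy}
\|u(t)\|_{L^2}+|\dot q(t)|\le C\qquad(t\le T_0),
\end{equation}
and $q(t)$ stays in a compact subset of the interior of $\cQ$. In particular no collision occurs. We only consider $t\le T_0$.

On the component of $U$ adjacent to $S_i$ we write $q,R$ for $q_i,R_i$. On the component adjacent to $\pt\cO$ they denote the identity. Set
\[
w=R^T(u\circ q-\dot q),\qquad \pi=p\circ q-c(t),
\]
where $c(t)$ is the mean of $p\circ q$ over the component. Then
\begin{equation}\label{weq}
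\pt_tw-\nu\Delta w+F=0,\qquad \div w=0\quad\text{in }U,\qquad w|_\Gamma=0,
\end{equation}
where
\begin{equation}\label{F}
F=B+\nabla\pi,\qquad B=w\cdot\nabla w+b,\qquad b=2R^T\dot Rw+R^T\ddot q .
\end{equation}
The field $R^T\ddot q$ is affine in $x$. By \eqref{weq}, $\div F=0$.

We write $f_n=f\cdot n$ and $f_\tau=f-f_nn$. There are analytic vector fields $c_j$, orthogonal to $n$, such that
\begin{equation}\label{geo}
\nabla=n\pt_z+\sum_{j\ge1}c_jZ_j,\qquad \div f=\pt_zf_n+\sum_{j\ge1}c_j\cdot Z_jf,\qquad \Delta=\pt_z^2+\sum_{j\ge1}c_j\cdot Z_j\nabla .
\end{equation}
To preserve the divergence constraint we also use the Lie derivatives
\[
\cZ_jf=Z_jf-f\cdot\nabla Z_j+(\div Z_j)f,\qquad 0\le j\le d.
\]
A direct computation gives
\begin{equation}\label{lie}
\div\cZ_jf=(Z_j+\div Z_j)\div f,\qquad (\cZ_jf)_n=(Z_j+\div Z_j-\mathbf 1_{j=0})f_n .
\end{equation}
Thus $\cZ^\alpha w$ is solenoidal and vanishes on $\Gamma$. Throughout, $\chi(z)$ is a smooth cut-off that equals $1$ on $[0,\delta/2]$ and is supported in $[0,\delta)$.

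\subsection{Solutions at fixed viscosity}

No constant in this subsection needs to be uniform in $\nu$.

\begin{lemma}\label{lem-local}
Each $u_0\in\cV$ generates a unique strong solution, which can be continued within $[0,T_0]$ as long as $\|u(t)\|_{H^1}$ stays bounded. If $u_0\in H^k(\Omega_0)$ for all $k$, then on each compact interval of existence:
\begin{itemize}
\item[(i)] $Z^\alpha w\in H^1_tL^2(U_{3\delta})\cap L^2_tH^2(U_{3\delta})$ and $Z^\alpha\pi\in L^2_tH^1(U_{3\delta})$ for all $\alpha$;
\item[(ii)] $u$ is bounded in $H^k(\{x\in\Omega(t):\dist(x,\pt\Omega(t))>\eta\})$ for all $k$ and all $\eta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For one body, existence and uniqueness are proved in \cite{Tak,CT}. We recall the argument, in which $N$ plays no role. Let $\mathbb A$ be the self-adjoint operator on $(\cH,\varrho\,dx)$ defined by the form $2\nu\int\DD v:\DD\phi$ on $\cV$. By the spectral theorem and $H^2$ regularity for the steady Stokes problem, $\pt_t+\mathbb A$ has maximal regularity: a datum in $\cV$ and a force in $L^2_tL^2_x$ give $v\in\mathbb E$ and a pressure gradient in $L^2_tL^2_x$. After the change of variables $X_q$, system \eqref{NS} has this form, with $\dot q_i=R_iv|_{S_i}$. The force consists of gravity, of terms linear in $(v,\nabla v,\nabla^2v,\nabla (p\circ X_q))$ whose smooth coefficients vanish at $q=\id$, and of terms bilinear in $(v,\dot q)$ and $(v,\nabla v)$. We have
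\[
|q-\id|\le Ct_0\|v\|_{\mathbb E},\qquad \big\||v|\,(|v'|+|\nabla v'|)\big\|_{L^2_tL^2_x}\le Ct_0^{1/4}\|v\|_{\mathbb E}\|v'\|_{\mathbb E}.
\]
So the contraction principle applies for a time that depends on $\nu$ and $\|u_0\|_{H^1}$. The constants are uniform for initial configurations in $\cQ$, which gives the continuation criterion.

Part (ii) is the usual interior regularity of strong solutions, obtained by induction on $k$ from the localized vorticity equation. For (i), let $Y$ be one of the $Z_j$ multiplied by a cut-off that equals $1$ on $U_{3\delta}$ and vanishes near $z=4\delta$. Let $\Phi_h$ be its flow, and set
\[
w^h=(\det\nabla\Phi_h)(\nabla\Phi_h)^{-1}w\circ\Phi_h,\qquad f=(w^h-w)/h,\qquad \varpi=(\pi\circ\Phi_h-\pi)/h .
\]
The field $f$ is solenoidal and vanishes on all of $\pt U$, and $f(0)$ is bounded in $H^1_0(U)$. The pair $(w^h,\pi\circ\Phi_h)$ solves \eqref{weq} with coefficients changed by $O(h)$. Therefore
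\[
\pt_tf-\nu\Delta f+w^h\cdot\nabla f+f\cdot\nabla w+2R^T\dot Rf+\nabla\varpi
\]
is bounded in $L^2_tL^2(U)$ as $h\to0$. Maximal regularity for the Stokes system in $U$, used on short subintervals with the bilinear bound above, bounds $f$ in $H^1_tL^2\cap L^2_tH^2$ and $\nabla\varpi$ in $L^2_tL^2$. Letting $h\to0$ gives (i) for $|\alpha|=1$. Difference quotients of higher Lie derivatives solve the same linear system, with forces that are linear or bilinear in derivatives already controlled. So (i) follows by induction.
\end{proof}

\subsection{Near boundary analytic norms}

Put
\[
M=\lceil\nu^{-1}\rceil+6,\qquad \ell(t)=2\delta-t^{1/3},\qquad \beta(t)=-\dot\ell(t)=\tfrac13t^{-2/3},\qquad r=\ell(t)-z .
\]
We assume $T_0^{1/3}\le\delta/2$. Then $\beta\ge1$, $0<r<1$ in $U_{\ell(t)}$, and $r\ge\delta/2$ in $U_\delta$. Let $[x]=x$ if $x\ge2$, and $[x]=0$ otherwise. For a small $\eps>0$ and $0\le\sigma\le9$, define the weights
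\[
\mu_{m,\sigma}=\frac{\eps^m(m+1)^\sigma}{m!}\,r^{[m-\sigma]} .
\]
We write $Z^mf=(Z^\alpha f)_{|\alpha|=m}$ and $\nabla^{\le k}f=(\pt^\gamma f)_{|\gamma|\le k}$, and measure these arrays in the Euclidean norm. Our norms are
\[
\|f\|_\sigma^2=\sum_{0\le m\le M+\sigma}\|\mu_{m,\sigma}Z^mf\|^2_{L^2(U_{\ell(t)})},\qquad
|f|_\sigma=\max_{0\le m\le M+\sigma}\|\mu_{m,\sigma}Z^mf\|_{L^\infty(U_{\ell(t)})} .
\]
Until Section \ref{sec-away}, integrals with no domain are over $U_{\ell(t)}$, and $\|\cdot\|$ is the norm of $L^2(U_{\ell(t)})$. Constants $C_*,c_*$ depend only on the geometry and $\delta$. Constants $C,c$ may also depend on $\eps$, $K_0$, $g$ and the densities. None depends on $\nu$.

The weights are nonincreasing in $t$ and $z$. The following bounds come directly from the definition:
\begin{gather}
\binom mj\mu_{m,\sigma}\le\frac{\eps^j(j+1)^\sigma}{j!}\,\mu_{m-j,\sigma},\label{W1}\\
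|\nabla\mu_{m,\sigma}|\le C_*\eps\,\mu_{m-1,\sigma},\qquad |\nabla^2\mu_{m,\sigma}|\le C_*\eps^2\mu_{m-2,\sigma},\label{W2}\\
\eps\mu_{m,\sigma}\le\mu_{m+1,\sigma+1}\le C_*\eps\mu_{m,\sigma},\qquad \mu_{m,\sigma}\le(m+1)^{\sigma-\sigma'}\mu_{m,\sigma'}\quad(\sigma\le\sigma').\label{W3}
\end{gather}
The left sides of \eqref{W2} vanish when $m<\sigma+2$. In $U_\delta$, the last inequality of \eqref{W3} can be reversed up to a factor $C_*$. By \eqref{W3},
\begin{equation}\label{shift}
c\|f\|_{\sigma+1}\le\|f\|+\|Z^1f\|_\sigma\le C\|f\|_{\sigma+1},\qquad |Z^1f|_\sigma\le C|f|_{\sigma+1}.
\end{equation}

\begin{lemma}\label{lem-comm}
Let $P$ be a matrix differential operator of order $k\le2$ with coefficients analytic on $\overline U$. Let $\tilde Z_j$ and $\hat Z_j$ differ from $Z_j$ by analytic matrices. For $|\alpha|=m$,
\begin{equation}\label{leib}
\tilde Z^\alpha Pf=P\hat Z^\alpha f+\sum_{\emptyset\ne I\subset\{1,\dots,m\}}P_{\alpha_I}\hat Z^{\alpha_{I^c}}f,
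\end{equation}
where $\alpha_I$ is the subword indexed by $I$. Each $P_\gamma$ has order at most $k$, and its coefficients and their gradients are bounded by $C_*^{|\gamma|+1}|\gamma|!$. If $\eps$ is small, then for every $m$
\begin{equation}\label{comm}
\mu_{m,\sigma}\,|\tilde Z^mPf-P\hat Z^mf|\le C_*\eps\sum_{j=1}^m4^{-j}\mu_{m-j,\sigma}\,|\nabla^{\le k}\hat Z^{m-j}f| .
\end{equation}
Here $C_*$ and the smallness of $\eps$ also depend on $P,\tilde Z,\hat Z$.
\end{lemma}

\begin{proof}
Set $P_\emptyset=P$ and $P_{j\gamma}=\tilde Z_jP_\gamma-P_\gamma\hat Z_j$. Then \eqref{leib} follows by induction. The order does not increase, because $\tilde Z_j$ and $\hat Z_j$ have the same scalar principal part. The coefficients of $P_{j\gamma}$ are obtained from those of $P_\gamma$ by one of $d+1$ fixed first-order operators with analytic coefficients. Cauchy's inequality on $|\gamma|$ nested complex neighborhoods of $\overline U$ gives the stated bound. There are $\binom mj$ sets $I$ of size $j$ and $(d+1)^j$ words of length $j$, so \eqref{comm} follows from \eqref{W1}.
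\end{proof}

We use this lemma for finitely many operators, all determined by the geometry. It shows that multiplication by an analytic coefficient is bounded in our norms. Applied to $P=\nabla^{\le k}$, it also gives
\begin{equation}\label{equiv}
\tfrac12\|\nabla^{\le k}f\|_\sigma^2\le\sum_{m\le M+\sigma}\|\mu_{m,\sigma}\nabla^{\le k}\hat Z^mf\|^2\le2\|\nabla^{\le k}f\|_\sigma^2,\qquad k=0,1,2,
\end{equation}
where $\hat Z$ is $Z$, $\cZ$, or the scalar family in the second identity of \eqref{lie}. Since \eqref{comm} is pointwise, these facts also hold for the norms restricted to $U_\delta$. We often combine \eqref{W2} with $|\hat Z^mf|\le C_*|\nabla^{\le1}\hat Z^{m-1}f|$, which gives
\begin{equation}\label{W4}
|\nabla^i\mu_{m,\sigma}|\,|\nabla^{\le k}\hat Z^mf|\le C_*\eps^i\mu_{m-i,\sigma}|\nabla^{\le k+i}\hat Z^{m-i}f|,\qquad i\ge1,\quad k+i\le2 .
\end{equation}

We now fix $\eps$ so small that the terms with a factor $C_*\eps$ below can be absorbed, that affine functions have norms bounded independently of $M$, and that \eqref{adm} implies
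\begin{equation}\label{init}
\|w(0)\|_8+|w(0)|_4\le C .
\end{equation}

\begin{lemma}\label{lem-agmon}
For $\sigma\le6$,
\[
|f|_\sigma^2\le C\|f\|_{\sigma+2}\|\nabla^{\le1}f\|_{\sigma+2},\qquad
\max_{m\le M+\sigma}\ \sup_{\delta\le z<\ell(t)}\mu_{m,\sigma}|Z^mf|\le C\|f\|_{\sigma+3}.
\]
\end{lemma}

\begin{proof}
Apply to $\mu_{m,\sigma}Z^mf$ the embedding $H^2(\Gamma)\subset L^\infty(\Gamma)$ and the inequality $\|h\|_{L^\infty}^2\le C\|h\|_{L^2}\|h\|_{H^1}$ in the variable $z$. The two tangential derivatives raise $\sigma$ by two, by \eqref{W3}. A derivative of the weight is handled by \eqref{W2}, as in \eqref{W4}. For the second bound, argue on $\delta<z<\ell(t)$. There $\pt_z=z^{-1}Z_0$ with $z^{-1}$ bounded, and $|\pt_z\mu_{m,\sigma}|\le C\mu_{m,\sigma+1}$.
\end{proof}

\subsection{The a priori assumption}

Let $\omega=\curl u$. Let $\zeta(t,x)$ be a smooth function of $\dist(x,\pt\Omega(t))$ in the fluid, equal to $0$ at distance less than $\delta/4$ and to $1$ at distance more than $\delta/2$. Extend it by zero, and set
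\[
\cA(t)=\|w(t)\|_8+|w(t)|_4+\|\zeta\omega(t)\|_{H^{12}(\R^d)} .
\]
By Lemma \ref{lem-local}, $\cA$ is finite and continuous, and the computations below are justified. By \eqref{adm} and \eqref{init}, $\cA(0)\le C$. In Sections \ref{sec-ell}--\ref{sec-away} we assume that
\begin{equation}\label{boot}
\cA(t)\le K ,
\end{equation}
and we write $C_K$ for constants that may also depend on $K$.

In $\{\delta/8<z<\delta\}$ the $Z_j$ span all directions. So \eqref{boot}, \eqref{energy} and the div--curl estimate for $\zeta u$ in $\R^d$ give
\begin{equation}\label{int}
\|w\|_{H^{14}(\delta/8<z<\delta)}+\|u\|_{H^{13}(\{x\in\Omega(t):\,\dist(x,\pt\Omega(t))>\delta/8\})}+\|w\|_{C^{11}(\delta/8\le z\le4\delta)}+\|u\|_{L^\infty(\cO)}\le C_K .
\end{equation}
The following quantities will be controlled only after integration in time:
\[
G=\|w\|_{17/2},\quad D_1=\sqrt\nu\,\|\nabla^{\le1}w\|_8,\quad D_2=D_1+\nu\|\nabla^{\le2}w\|_{15/2},\quad D=(D_1D_2)^{1/2}.
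\]
Note that $D_1\le D\le D_2$.

\section{Bilinear estimates}

\begin{lemma}\label{lem-bil}
For $\sigma\le8$,
\[
\|w\cdot\nabla w\|_\sigma\le C|w|_4\|w\|_{\sigma+1},\qquad |w\cdot\nabla w|_\sigma\le C|w|_4|w|_{\sigma+1},\qquad |w_n/z|_3\le C|w|_4 .
\]
\end{lemma}

\begin{proof}
For $j\le m/2$ we have $[m-\sigma]\ge[j-3]+[m-j-\sigma]$. This is clear if $j\le4$ or $m-j-\sigma\ge2$. Otherwise $j\ge5$, and it follows from $m-\sigma\ge2j-8\ge j-3\ge2$. Hence
\[
\binom mj\mu_{m,\sigma}\le C(j+1)^{-3}\mu_{j,3}\,\mu_{m-j,\sigma}\qquad(j\le m/2).
\]
Also $j\le M+3$ whenever $j\le m/2$ and $m\le M+\sigma$. The Leibniz inequality $|Z^m(fh)|\le\sum_j\binom mj|Z^jf||Z^{m-j}h|$ and Young's inequality for sequences now give
\begin{equation}\label{prod}
\|fh\|_\sigma\le C\big(|f|_3\|h\|_\sigma+\|f\|_\sigma|h|_3\big),\qquad |fh|_\sigma\le C\big(|f|_3|h|_\sigma+|f|_\sigma|h|_3\big).
\end{equation}
By \eqref{geo} and \eqref{weq},
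\[
w\cdot\nabla w=\frac{w_n}{z}Z_0w+\sum_{j\ge1}(w\cdot c_j)Z_jw,\qquad \frac{w_n}z(y,z)=-\int_0^1\sum_{j\ge1}(c_j\cdot Z_jw)(y,sz)\,ds .
\]
Each $Z^\alpha$ commutes with the dilation $z\mapsto sz$, and $\mu_{m,\sigma}(z)\le\mu_{m,\sigma}(sz)$. The dilation has norm at most $1$ on $L^\infty$ and at most $Cs^{-1/2}$ on $L^2$. Thus $\|w_n/z\|_\sigma\le C\|w\|_{\sigma+1}$ and $|w_n/z|_\sigma\le C|w|_{\sigma+1}$. We conclude by \eqref{prod} and \eqref{shift}.
\end{proof}

\section{Elliptic estimates}\label{sec-ell}

\subsection{The viscous flux at the wall}

Viscosity enters the pressure through the normal trace of $\nu\Delta w$. We estimate this trace with test functions compressed toward the wall. Let $\eta=D_1/D_2\in(0,1]$; if $D_1=0$, take $\eta=1$. For $\phi\in H^1(U_\delta)$ set
\[
\phi^\sharp(y,z)=(\chi\phi)(y,z/\eta).
\]
This function has the same trace on $\Gamma$ as $\phi$ and vanishes for $z\ge\delta$.

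\begin{lemma}\label{lem-wall}
For any family $(\phi_\alpha)_{|\alpha|\le M+7}$ in $H^1(U_\delta)$,
\[
\nu\sum_\alpha\Big|\int\cZ^\alpha\Delta w\cdot\nabla\phi_\alpha^\sharp\Big|\le CD\Big(\sum_\alpha\big\|\mu_{|\alpha|,15/2}^{-1}\nabla^{\le1}\phi_\alpha\big\|_{L^2(U_\delta)}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For a vector field $V$,
\[
|V\cdot\nabla\phi^\sharp|(y,z)\le C\big(|V|+\eta^{-1}|V_n|\big)(y,z)\,\big(\mathbf 1_{U_\delta}|\nabla^{\le1}\phi|\big)(y,z/\eta).
\]
The weights at $z/\eta$ are at most those at $z$, and compression multiplies $L^2$ norms by at most $C\eta^{1/2}$. By \eqref{lie} and \eqref{equiv}, the claimed bound therefore holds with $D$ replaced by
\[
\eta^{1/2}\nu\|\Delta w\|_{15/2}+\eta^{-1/2}\nu\|(\Delta w)_n\|'_{15/2},
\]
where a prime restricts the norm to $U_\delta$. By \eqref{geo} and $\div w=0$, the function $(\Delta w)_n$ is a combination of $Z_j\nabla w$ and $\nabla w$ with analytic coefficients. The norms of index $17/2$ and $8$ involve the same orders $m\le M+8$. Hence
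\[
\nu\|(\Delta w)_n\|'_{15/2}\le C\nu\|\nabla w\|'_{17/2}\le C\nu M^{1/2}\|\nabla w\|_8\le CD_1 .
\]
It remains to note that $\eta^{1/2}D_2+\eta^{-1/2}D_1=2D$.
\end{proof}

\subsection{The accelerations of the bodies}

\begin{proposition}\label{prop-acc}
We have
\begin{equation}\label{acc}
\|\nabla p\|_{L^2(\Omega(t))}+|\ddot q|\le C_K(1+D).
\end{equation}
Consequently,
\begin{equation}\label{edge}
\|\pi\|_{H^1(U)}+\|b\|_8+|b|_4+\|(\pi,F,\pt_tw)\|_{C^9(\delta\le z\le3\delta)}\le C_K(1+D).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda[\xi]$, where $\xi_i$ is the rigid field equal to $u(t)$ on $S_i(t)$. Write $D_tu=a+f$, with
\[
a=\pt_tu+\Lambda\cdot\nabla u-u\cdot\nabla\Lambda,\qquad f=(u-\Lambda)\cdot\nabla u+u\cdot\nabla\Lambda .
\]
The field $a$ is solenoidal in $\cO$, tangent to $\pt\cO$, and equal to $\pt_t\xi_i$ on $S_i(t)$. So $a\in\cH_{q(t)}$. In the collars $(u-\Lambda)\circ q=Rw$. Lemma \ref{lem-bil} and \eqref{int} therefore give $\|f\|_{L^2(\cO)}\le C_K$.

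Multiply the fluid equation by $\nabla p$, take $\xi=a$ in Newton's laws, and add. The terms that couple $a$ to $p$ cancel, because $\int_{\Omega(t)}a\cdot\nabla p=-\int_{\pt S(t)}p\,a\cdot n$. We obtain
\begin{align*}
\int_{\Omega(t)}|\nabla p|^2+\int_{S(t)}\varrho|a|^2={}&\nu\int_{\Omega(t)}\Delta u\cdot\nabla p+2\nu\int_{\pt S(t)}(\DD u)n\cdot a|_{S(t)}\\
&-\int_{\Omega(t)}f\cdot\nabla p+\int_{S(t)}\big((\varrho-1)g-\varrho f\big)\cdot a .
\end{align*}
The field $\Delta u$ is the curl of an $H^1$ field. It is thus orthogonal to the gradients of functions that are constant on each boundary component, such as $p-\pi^\sharp\circ q^{-1}$. So the first term on the right equals $\nu\int\Delta w\cdot\nabla\pi^\sharp$. By Lemma \ref{lem-wall} and Poincar\'e's inequality, it is at most $CD\|\nabla p\|_{L^2}$. The trace inequality gives
\[
\nu\|\DD u\|_{L^2(\pt S(t))}\le C\nu\|\nabla w\|_{L^2(U_\delta)}^{1/2}\|\nabla w\|_{H^1(U_\delta)}^{1/2}\le CD .
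\]
All norms on rigid fields are equivalent, and $\ddot q_i=(a+f)\circ q_i$ on $S_i$. This proves \eqref{acc}.

The first three bounds in \eqref{edge} follow. By \eqref{int}, the norm of $B$ in $H^{12}(\delta/2<z<4\delta)$ is at most $C_K(1+D)$. Interior regularity for $\Delta\pi=-\div B$ bounds $\pi$ in $H^{13}(\delta<z<3\delta)$. Together with \eqref{weq}, this gives the last bound.
\end{proof}

When $m\ge\sigma+2$, the weight $\mu_{m,\sigma}$ and its gradient vanish on $\{z=\ell(t)\}$. When $m<\sigma+2$, the weight is constant, and integrations by parts leave terms on that surface. We call them \emph{edge terms}. For $\sigma\in\{15/2,8\}$ they occur only when $m\le9$, so \eqref{int} and \eqref{edge} control them.

\subsection{The pressure in the analytic region}

\begin{proposition}\label{prop-p}
We have $\|\nabla^{\le1}\pi\|_{15/2}+\|B\|_{15/2}\le C_K(1+G+D)$.
\end{proposition}

\begin{proof}
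The bound on $B$ follows from Lemma \ref{lem-bil} and \eqref{edge}. Put $\Pi=\|\nabla^{\le1}\pi\|_{15/2}$ and $\mu_m=\mu_{m,15/2}$. For $|\alpha|=m\le M+7$ let $\phi_\alpha=\mu_m^2Z^\alpha\pi$, and set
\[
\mathcal I=\sum_\alpha\int\cZ^\alpha F\cdot\nabla\phi_\alpha .
\]
Insert $F=B+\nabla\pi$, and use \eqref{comm} with $P=\nabla$ together with \eqref{W4}. This gives
\[
\mathcal I\ge\sum_m\|\mu_m\nabla Z^m\pi\|^2-C_*\eps\Pi^2-C\|B\|_{15/2}\Pi .
\]
For $m\ge1$ we have $\mu_m|Z^m\pi|\le C_*\eps\mu_{m-1}|\nabla Z^{m-1}\pi|$. By \eqref{equiv}, the sum on the right is thus at least $c_*\Pi^2-C\|\pi\|^2$.

On the other hand, $\cZ^\alpha F$ is solenoidal and $\phi_\alpha-\phi_\alpha^\sharp$ vanishes on $\Gamma$. Replacing $\phi_\alpha$ by $\phi_\alpha^\sharp$ in $\mathcal I$ therefore creates only edge terms, of total size at most $C_K(1+D)^2$. Now insert $F=\nu\Delta w-\pt_tw$. The field $\pt_t\cZ^\alpha w$ is solenoidal with zero normal trace on $\Gamma$, so it does not contribute. Lemma \ref{lem-wall} and \eqref{W4} give
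\[
\mathcal I\le CD\,\Pi+C_K(1+D)^2 .
\]
Comparing the two bounds on $\mathcal I$ and using \eqref{edge} for $\|\pi\|$ proves the proposition.
\end{proof}

\section{Estimates for the velocity near the boundary}

\subsection{Energy estimates}

Define
\[
E_1=\sum_{m\le M+8}\|\mu_{m,8}\cZ^mw\|^2,\qquad E_2=\nu\sum_{m\le M+7}\|\mu_{m,15/2}\nabla\cZ^mw\|^2 .
\]
By \eqref{equiv}, $E_1$ is comparable to $\|w\|_8^2$, and $E_2\le CD_1^2$. The domain $U_{\ell(t)}$ shrinks, so its motion makes a nonpositive contribution to $\dot E_1$ and $\dot E_2$, which we drop.

\begin{proposition}\label{prop-E1}
We have $\dot E_1+c\beta G^2+cD_1^2\le C_K\big(\beta+G^2+(1+G)D\big)$.
\end{proposition}

\begin{proof}
Write $f=\cZ^\alpha w$ and $\mu=\mu_{m,8}$, where $m=|\alpha|\le M+8$. Then
\[
\tfrac12\dot E_1\le\sum_\alpha\int\mu\,\pt_t\mu\,|f|^2+\sum_\alpha\int\mu^2f\cdot\cZ^\alpha\big(\nu\Delta w-\nabla\pi-w\cdot\nabla w-b\big).
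\]
Checking the cases $m\le9$, $m=10$ and $m\ge11$ shows that
\begin{equation}\label{W5}
\mu^2\le\mu_{m,15/2}\,\mu_{m,17/2},\qquad|\nabla(\mu^2)|\le2\mu_{m,17/2}^2 .
\end{equation}

\smallskip\noindent\textbf{The weight.} For $m\ge11$ we have $-\mu\pt_t\mu\ge\frac14\beta\mu_{m,17/2}^2$. The terms of order $m\le10$ in $G^2$ are at most $C_K$, by \eqref{boot} and \eqref{int}. So the first sum is at most $-c\beta G^2+C_K\beta$.

\smallskip\noindent\textbf{The viscous term.} Expand $\cZ^\alpha\Delta w$ by \eqref{leib}, and integrate each second-order term by parts once. No term appears on $\Gamma$, since $f=0$ there, and the edge terms are at most $C_K$. The main term is $-\nu\|\mu\nabla f\|^2$. As in the proof of \eqref{comm}, the other terms of order $m$ are bounded by
\[
2\nu\|\mu\nabla\cZ^mw\|\,\big\||\nabla\mu|\,\cZ^mw\big\|
+C_*\eps\nu\Big(\sum_{j\ge1}4^{-j}\|\mu_{m-j,8}\nabla^{\le1}\cZ^{m-j}w\|\Big)\Big(\|\mu\nabla^{\le1}\cZ^mw\|+\big\||\nabla\mu|\,\cZ^mw\big\|\Big).
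\]
By \eqref{W4} their sum is at most $C_*\eps D_1^2$. Since $\nu\|w\|_8^2\le K^2$, the viscous terms contribute at most $-c_*D_1^2+C_K$.

\smallskip\noindent\textbf{The pressure.} By \eqref{W5} and \eqref{comm} with $\sigma=15/2$, replacing $\cZ^\alpha\nabla\pi$ by $\nabla Z^\alpha\pi$ costs at most $CG\|\nabla^{\le1}\pi\|_{15/2}$. Only orders $m-j\le M+7$ occur in this commutator. As $f$ is solenoidal,
\[
\int\mu^2f\cdot\nabla Z^\alpha\pi=-\int Z^\alpha\pi\;f\cdot\nabla(\mu^2)+\text{edge term}.
\]
By \eqref{W5}, the sum of these terms is at most $CG\|\pi\|_{17/2}+C_K(1+D)$ in absolute value. By \eqref{shift}, $\|\pi\|_{17/2}\le C\|\nabla^{\le1}\pi\|_{15/2}$. Proposition \ref{prop-p} bounds the total by $C_K(1+G)(1+G+D)$.

\smallskip\noindent\textbf{The transport term.} By \eqref{W5} and Lemma \ref{lem-bil}, the orders $m\le M+7$ contribute at most $CG\|w\cdot\nabla w\|_{15/2}\le C_KG^2$. For $m=M+8$, integrate the outermost $\cZ_j$ by parts. There are no boundary terms, since $Z_j$ is tangent to $\Gamma$ and $\mu$ vanishes at the edge. We get at most
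\[
C\int|\cZ^{m-1}(w\cdot\nabla w)|\,\big(\mu^2|\nabla\cZ^mw|+\mu_{m,17/2}^2|\cZ^mw|\big).
\]
By \eqref{W3} and $m\ge\nu^{-1}$, we have $\mu_{m,17/2}\le C\mu_{m-1,15/2}$ and $\mu\le C\sqrt\nu\,\mu_{m-1,15/2}$. So this integral is at most $C_KG(D_1+G)$.

\smallskip
Finally, $b$ contributes at most $C\|b\|_8\|w\|_8\le C_K(1+D)$. Adding these bounds proves the proposition.
\end{proof}

\begin{proposition}\label{prop-E2}
We have $\frac d{dt}(tE_2)+ctD_2^2\le C_K(1+G^2+D_1^2)$.
\end{proposition}

\begin{proof}
Now let $\mu=\mu_{m,15/2}$ and $f=\cZ^\alpha w$, where $m=|\alpha|\le M+7$. By \eqref{weq}, \eqref{comm} and Proposition \ref{prop-p},
\[
\sum_\alpha\|\mu(\pt_tf-\nu\Delta f)\|^2\le C_K(1+G+D)^2+C_*\eps^2D_2^2 .
\]
Expand the square and integrate the cross term by parts. Since $\pt_t\mu\le0$,
\[
-2\nu\int\mu^2\pt_tf\cdot\Delta f\ge\nu\frac d{dt}\|\mu\nabla f\|^2-\|\mu\pt_tf\|^2-4\nu^2\big\||\nabla\mu|\nabla f\big\|^2-|\text{edge term}| .
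\]
The edge terms add up to at most $C_K(1+D)$. With \eqref{W4} we obtain
\[
\dot E_2+\nu^2\sum_\alpha\|\mu\Delta f\|^2\le C_K(1+G+D)^2+C_*\eps^2D_2^2 .
\]
Next we use $H^2$ regularity for the Dirichlet Laplacian in $U$. For $m\ge10$ we apply it to $\mu f$, extended by zero, and bound the derivatives of $\mu$ by \eqref{W4}. For $m\le9$ we apply it to $\mu\chi f$ and use \eqref{int} in $\{z\ge\delta/2\}$. This gives
\[
D_2^2\le C_*\nu^2\sum_\alpha\|\mu\Delta f\|^2+C_*\eps^2D_2^2+2D_1^2+C_K .
\]
Hence $\dot E_2+cD_2^2\le C_K(1+G^2+D_1D_2)$. Young's inequality replaces $D_1D_2$ by $D_1^2$. Multiply by $t$ and use $E_2\le CD_1^2$.
\end{proof}

The factor $t$ is the reason why no bound on $\nabla u_0$ at the wall is needed.

\subsection{Pointwise estimates}

By \eqref{geo} and \eqref{weq},
\begin{equation}\label{heat}
(\pt_t-\nu\pt_z^2)w=\Psi,\qquad \Psi=\nu\sum_{j\ge1}(c_j\cdot Z_j\nabla)w-F .
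\end{equation}

\begin{lemma}\label{lem-force}
In $U_\delta$ we have $\mu_{m,4}\big(|Z^mF|+|Z^m\Psi|\big)\le C_K(m+1+G+D)$ for all $m\le M+4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-agmon}, $\nu|\nabla w|_5\le CD$. This handles the first term of $\Psi$.

Write $F=B_\tau+F'$, where $F'=F_nn+(\nabla\pi)_\tau$. By \eqref{geo} and $\div F=0$,
\[
\pt_zF_n=-\sum_{j\ge1}c_j\cdot Z_jF,\qquad \pt_z(\nabla\pi)_\tau=\sum_{j\ge1}\big(c_jZ_j(n\cdot\nabla\pi)+(\pt_zc_j)Z_j\pi\big).
\]
Lemma \ref{lem-agmon} and Proposition \ref{prop-p} then give
\[
|F'|_4\le C\|\nabla^{\le1}F'\|_6\le C\big(\|B\|_7+\|\nabla\pi\|_7\big)\le C_K(1+G+D).
\]
The term $b_\tau$ is covered by \eqref{edge}. It remains to bound $\mu_{m,4}|Z^m(w\cdot\nabla w)_\tau|$ in $U_\delta$. For $m\le M+3$ it is at most $C(m+1)|w\cdot\nabla w|_3\le C_K(m+1)$. For $m=M+4$, by Lemmas \ref{lem-bil} and \ref{lem-agmon}, it is at most
\[
C(m+1)^{-1}|w\cdot\nabla w|_5\le C_K\nu|w|_6\le C_K\nu\|\nabla^{\le1}w\|_8\le C_KD_1 .\qedhere
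\]
\end{proof}

\begin{proposition}\label{prop-sup}
There is $T_K>0$, independent of $\nu$, such that if \eqref{boot} holds on $[0,t]$ with $t\le T_K$, then
\[
|w(t)|_4^2\le C\Big(1+\sup_{[0,t]}\|w\|_8^2\Big)+C_K\int_0^t(\beta+G+D)\,ds .
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem-agmon} gives the bound for $z\ge\delta$, so we work in $U_\delta$. There $\mu_{m,4}$ is comparable, uniformly in $m$, to
\[
\bar\mu_m=\frac{\eps^m(m+1)^4}{m!}\,r^{m+1},
\]
which also satisfies \eqref{W1}. For $m\le M+4$ set $k_m=\bar\mu_m|Z^mw|\le C_K$ and $l_m=\bar\mu_m|\pt_zZ^mw|$. We have $\pt_t(\bar\mu_m^2)\le-2\beta(m+1)\bar\mu_m^2$ and $\pt_z^2(\bar\mu_m^2)\ge0$. Moreover, since $\nu(m+1)\le C$,
\[
2\nu\big|\pt_z(\bar\mu_m^2)\,\pt_z|Z^mw|^2\big|\le C\nu(m+1)k_ml_m\le\nu l_m^2+C(m+1)k_m^2 .
\]
So \eqref{heat} and Lemma \ref{lem-force} give
\begin{equation}\label{bern}
(\pt_t-\nu\pt_z^2)k_m^2+2\beta(m+1)k_m^2+\nu l_m^2\le C_K(m+1+G+D)+2\nu\bar\mu_m^2\sum_{|\alpha|=m}Z^\alpha w\cdot[Z^\alpha,\pt_z^2]w .
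\end{equation}

Only $Z_0$ fails to commute with $\pt_z^2$, and $[Z_0,\pt_z^2]=-2\pt_z^2$. Therefore
\[
[Z^\alpha,\pt_z^2]=\sum_I(-2)^{|I|}\pt_z^2Z^{\alpha_{I^c}},
\]
where $I$ runs over the nonempty sets of positions at which $\alpha$ has the letter $0$. Let $|I|=j$ and $h=Z^{\alpha_{I^c}}w$. Since $Z_0$ commutes with every $Z_i$, we have $Z^\alpha w=Z_0^jh$. Moving one factor $z$ gives
\[
Z_0^jh\cdot\pt_z^2h=\pt_zZ_0^{j-1}h\cdot\big(\pt_zZ_0h-\pt_zh\big).
\]
The last term of \eqref{bern} is thus at most
\[
2\nu\bar\mu_m^2\sum_{j=1}^m\binom mj2^j|\pt_zZ^{m-1}w|\big(|\pt_zZ^{m-j+1}w|+|\pt_zZ^{m-j}w|\big)\le C_*\eps\nu\,l_{m-1}\sum_{i=0}^m4^{-i}l_{m-i}.
\]
Here we used $\bar\mu_m\le C_*\eps m^{-1}\bar\mu_{m-1}$, $m^{-1}\binom mj\le\binom m{j-1}$ and \eqref{W1}.

For $0\le a\le M+4$ define $Q_a=\sum_{m\le M+4}2^{-|m-a|}k_m^2$. Multiply \eqref{bern} by $2^{-|m-a|}$ and sum over $m$. The commutator terms add up to at most $C_*\eps\nu\sum_m2^{-|m-a|}l_m^2$, so they are absorbed. Since $\sum_m2^{-|m-a|}|m-a|\le4$ and $k_m\le C_K$, we may replace $m+1$ by $a+1$ at the cost of $C_K\beta$. This gives
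\[
(\pt_t-\nu\pt_z^2)Q_a+2\beta(a+1)Q_a\le C_K(a+1)+C_K(\beta+G+D).
\]
Choose $T_K$ so that $2\beta\ge C_K$ on $(0,T_K]$. Then $(\pt_t-\nu\pt_z^2)Q_a\le C_K(\beta+G+D)$ wherever $Q_a\ge1$.

We have $Q_a=0$ on $\Gamma$, $Q_a\le C$ at time zero, and $Q_a\le C\|w\|_8^2$ on $\{z=\delta\}$ by Lemma \ref{lem-agmon}. The weak maximum principle, which applies in the class of Lemma \ref{lem-local}(i), bounds $Q_a$ by the right side of the proposition. Since $k_a^2\le Q_a$, the claim follows.
\end{proof}

\section{Estimates for the vorticity away from the boundary}\label{sec-away}

\begin{proposition}\label{prop-vort}
We have $\frac d{dt}\|\zeta\omega\|_{H^{12}}^2\le C_K$.
\end{proposition}

\begin{proof}
In the laboratory frame,
\[
(D_t-\nu\Delta)(\zeta\omega)=\zeta\omega\cdot\nabla u+(D_t\zeta-\nu\Delta\zeta)\,\omega-2\nu\nabla\zeta\cdot\nabla\omega ,
\]
where the first term on the right is absent if $d=2$. That term is bounded in $H^{12}$ by \eqref{int}. The other terms are supported at distance between $\delta/4$ and $\delta/2$ from $\pt\Omega(t)$, where \eqref{int} bounds $u$ in $H^{14}$. The spatial derivatives of $\zeta$ and $\pt_t\zeta$ are bounded by \eqref{energy}. So the right side is bounded in $H^{12}$ by $C_K$.

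Now apply $\pt^\gamma$ with $|\gamma|\le12$ and multiply by $\pt^\gamma(\zeta\omega)$. The leading transport term integrates to zero, and the viscous term has a good sign. The commutator $[\pt^\gamma,u\cdot\nabla](\zeta\omega)$ is bounded in $L^2$ by $C_K$, because $u$ is bounded in $H^{13}$ near the support of $\zeta$.
\end{proof}

\section{Nonlinear analysis}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume \eqref{boot} on $[0,t]$. Add to Proposition \ref{prop-E1} a multiple $\theta=\theta(K)\in(0,1)$ of Proposition \ref{prop-E2}, so small that the term $\theta C_KD_1^2$ is absorbed. We get
\[
\frac d{dt}(E_1+\theta tE_2)+c\beta G^2+\frac c2D_1^2+c\theta tD_2^2\le C_K\big(\beta+G^2+(1+G)D\big).
\]
Since $D=t^{-1/4}D_1^{1/2}(t^{1/2}D_2)^{1/2}$, Young's inequality gives
\[
C_K(1+G)D\le\frac c4D_1^2+\frac{c\theta}2tD_2^2+C_K't^{-1/2}(1+G^2).
\]
For times that are small in terms of $K$, the function $c\beta/2=ct^{-2/3}/6$ exceeds $C_K+C_K't^{-1/2}$. Integrating and using \eqref{init}, we find
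\begin{equation}\label{closed}
\|w(t)\|_8^2\le C+C_Kt^{1/3},\qquad tE_2(t)+\int_0^t\big(\beta G^2+D_1^2+sD_2^2\big)\,ds\le C_K .
\end{equation}
In particular $s^{1/4}D$ is bounded in $L^2(0,t)$. By H\"older's inequality,
\begin{equation}\label{Dint}
\int_0^t(\beta+G+D)\,ds\le C_Kt^{1/4},\qquad \|D\|_{L^{5/4}(0,t)}\le C_K .
\end{equation}
Propositions \ref{prop-sup} and \ref{prop-vort} now give
\[
\cA(t)^2\le C_1+C_Kt^{1/4},
\]
where $C_1\ge\cA(0)^2$ is independent of $K$ and $\nu$.

Fix $K^2=C_1+2$. Then fix $T\le T_0$ so that the smallness conditions above hold and $C_KT^{1/4}\le1$. By continuity of $\cA$, \eqref{boot} holds up to time $T$ for as long as the solution exists. By \eqref{closed} and \eqref{int}, $\|u(t)\|_{H^1}^2\le C(\nu t)^{-1}$. Lemma \ref{lem-local} shows that the solution exists on $[0,T]$. From now on $K$ is absorbed into $C$.

The first bound in \eqref{lip} is part of \eqref{int}. For the second, $\chi w$ vanishes on $\pt U$, and Lemma \ref{lem-force} and \eqref{int} give
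\[
\|(\pt_t-\nu\Delta)(\chi w)\|_{L^\infty(U)}\le C(1+G+D).
\]
The Dirichlet heat semigroup of the smooth bounded open set $U$ satisfies $\|\nabla e^{\tau\Delta}f\|_{L^\infty}\le C\tau^{-1/2}\|f\|_{L^\infty}$ for $0<\tau\le1$; see \cite[Chapter 3]{Lun}. Duhamel's formula and \eqref{Dint} yield
\[
\int_0^t\|\nabla(\chi w)\|_{L^\infty}\,ds\le C\sqrt{t/\nu}\,\Big(1+\int_0^t(1+G+D)\,ds\Big)\le C\sqrt{t/\nu}.
\]
In the rest of $\cO$, $\nabla u$ is bounded by \eqref{int} and \eqref{energy}.
\end{proof}

\section{Proof of the inviscid limit}

We restore the superscript $\nu$ on the viscous solution. In this section, integrals and norms with no domain are over $\cO$, and constants may depend on $u_0$.

\subsection{The inviscid solution}

\begin{lemma}\label{lem-euler}
Under the assumptions of Theorem \ref{thm2}, the Euler--rigid body system has a solution on $[0,T]$ with datum $u_0$, such that $u\in L^\infty_t(H^1\cap W^{4,\infty})(\Omega(t))$ and $D_tu\in L^{5/4}_tL^2(\cO)$.
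\end{lemma}

\begin{proof}
By \eqref{acc} and \eqref{Dint}, the functions $\ddot q^\nu$, $\|\nabla p^\nu\|_{L^2}$ and $\|\pi^\nu\|_{H^1(U)}$ are bounded in $L^{5/4}(0,T)$. By \eqref{boot}, $u^\nu$ is bounded in $H^{13}$ at any fixed distance from the boundary. The equation then bounds $\pt_tu^\nu$ in $L^{5/4}_tL^2_{\rm loc}$. Along a subsequence, $q^\nu\to q$ in $C^1([0,T])$, the pressures converge weakly, and $u^\nu\to u$ with ten spatial derivatives, locally uniformly on $\{0\le t\le T,\ x\in\Omega(t)\}$.

The limit solves the Euler equations. The traces of $\pi^\nu$ converge weakly, and the viscous stress tends to zero in $L^1_tL^\infty_x$ by \eqref{lip}. So Newton's laws pass to the limit. So do the bounds
\[
|w_n|\le Cz,\qquad |Z^\alpha w|\le C\quad(|\alpha|\le4)\qquad\text{in }U_\delta .
\]
The first of these gives the impermeability condition. It also shows that fluid trajectories stay inside the open fluid region, forward and backward in time.

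It remains to prove regularity up to the boundary. In the collars, $\pt_zu$ is a combination of $\omega$ and tangential derivatives of $u$ with smooth coefficients, because $\div u=0$. By induction on the number of normal derivatives, and by \eqref{int} away from the boundary,
\begin{equation}\label{pointw}
|\nabla^{k+1}u|\le C\big(1+|\nabla^{\le k}\omega|\big)\quad\text{pointwise in }\Omega(t),\qquad 0\le k\le3 .
\end{equation}
If $d=2$, then $D_t\omega=0$. If $d=3$, the component $\omega_n$ involves only tangential derivatives of $u$, so it is bounded in the collars. There $|D_t\omega|=|\omega\cdot\nabla u|\le|\omega_n||\pt_zu|+C|\omega|\le C(1+|\omega|)$, and the last bound also holds away from the boundary. Integration along trajectories shows that $\omega$ is bounded. For $k=1,2,3$ in turn, \eqref{pointw} then gives
\[
|D_t\nabla^k\omega|\le C\sum_{i=0}^k|\nabla^{i+1}u||\nabla^{k-i}\omega|\le C\big(1+|\nabla^k\omega|\big),
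\]
so $\nabla^k\omega$ is bounded. We conclude by \eqref{pointw}.
\end{proof}

\subsection{Convergence in energy}

As in \cite{GS}, we compare the two solutions through a map that is rigid near each body. Let $X=X_{q^\nu(t)}\circ X_{q(t)}^{-1}$. It preserves volume and carries the inviscid configuration to the viscous one, with $\varrho^\nu\circ X=\varrho$. Define
\[
J=\nabla X,\qquad \lambda=J^{-1}\pt_tX,\qquad e=J^{-1}u^\nu\circ X-u\in\cH_{q(t)},\qquad \fd=|q^\nu-q|+|\dot q^\nu-\dot q| .
\]
The functions $X-\id$ and $\lambda$ are supported in a fixed compact set, and
\begin{equation}\label{Xb}
\|X-\id\|_{C^2}\le C|q^\nu-q|,\qquad \|\pt_tX\|_{C^1}\le C\fd,\qquad \fd\le C\big(\|e\|_{L^2(S(t))}+|q^\nu-q|\big).
\end{equation}
The last bound holds because $e\circ q_i=R_i(R_i^\nu)^T\dot q_i^\nu-\dot q_i$ on $S_i$. The field $e$ is bounded in $L^2\cap L^\infty$.

In these coordinates the viscous material derivative is $\sD=D_t+(e-\lambda)\cdot\nabla$, where $D_t$ now refers to $u$. The transport theorem reads $\frac d{dt}\int\varrho h=\int\varrho\,\sD h$, with derivatives taken separately in the fluid and in the bodies.

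\begin{lemma}\label{lem-diff}
Let $\gamma(t)=1+\|D_tu\|_{L^2}\in L^1(0,T)$. Let $\phi\in\cH_{q(t)}\cap H^1(\Omega(t))$, and put $\tilde\phi=(J\phi)\circ X^{-1}$. Then
\[
\int\varrho\,\sD(Je)\cdot J\phi=V(\phi)-\int\varrho\,(e\cdot\nabla u)\cdot\phi+O\big(\gamma\,\fd\,\|\phi\|_{L^2}\big),
\]
where
\[
V(\phi)=-2\nu\int_{\Omega^\nu(t)}\DD u^\nu:\DD\tilde\phi-2\nu\int_{\pt\Omega^\nu(t)}(\DD u^\nu)n\cdot(\tilde\phi_{\rm fluid}-\tilde\phi_{\rm solid}),
\]
and $\tilde\phi_{\rm solid}=0$ on $\pt\cO$.
\end{lemma}

\begin{proof}
We have $\tilde\phi\in\cH_{q^\nu(t)}$. Test the viscous system with $\tilde\phi$ and the inviscid system with $\phi$. The pressure terms cancel in each, since the normal components of the test fields are continuous. This gives
\[
\int\varrho\,\sD(u^\nu\circ X)\cdot J\phi=V(\phi)+\int(\varrho-1)g\cdot J\phi,\qquad \int\varrho\,D_tu\cdot\phi=\int(\varrho-1)g\cdot\phi .
\]
Now $Je=u^\nu\circ X-Ju$, and $\sD(Ju)=J\big(D_tu+(e-\lambda)\cdot\nabla u\big)+(\sD J)u$. By \eqref{Xb} and \eqref{lip}, $|J-I|+|\lambda|+|\sD J|\le C\fd$. Subtracting the two identities proves the lemma.
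\end{proof}

Take $\phi=e$. Then $\tilde\phi=u^\nu-\tilde u$, where $\tilde u=(Ju)\circ X^{-1}$ is bounded in $L^\infty(\cO)\cap H^1(\Omega^\nu(t))$. Since $2\|\DD u^\nu\|_{L^2}^2=\|\nabla u^\nu\|_{L^2}^2$,
\[
V(e)\le-\frac\nu2\|\nabla u^\nu\|_{L^2}^2+C\nu\big(1+\|\nabla u^\nu\|_{L^\infty}\big).
\]
By \eqref{Xb}, the quantity $\mathcal E=\int\varrho|Je|^2+|q^\nu-q|^2$ controls $\fd^2$. Hence
\[
\dot{\mathcal E}+\nu\|\nabla u^\nu\|_{L^2}^2\le C\gamma\mathcal E+C\nu\big(1+\|\nabla u^\nu\|_{L^\infty}\big).
\]
The data are uniformly bounded, so $\mathcal E(0)\le C\kappa_\nu$. Gronwall's lemma and \eqref{lip} give
\begin{equation}\label{L2}
\|e(t)\|_{L^2}^2+\nu\int_0^t\|\nabla u^\nu\|_{L^2}^2\,ds\le C\big(\sqrt{\nu t}+\kappa_\nu\big).
\end{equation}
The same computation for two inviscid solutions, with $V=0$, proves the uniqueness stated in Theorem \ref{thm2}.

\subsection{Convergence of the bodies}

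For a vector field $\psi$ on $\cO$, set
\[
\|\psi\|_{(t)}=\|\psi\|_{H^3(\Omega(t))}+\|\psi\|_{L^2(S(t))},\qquad W(t)=\sup_{\|\psi\|_{(t)}\le1}\int\varrho\,e(t)\cdot\psi .
\]
By \eqref{Xb}, $\fd\le C(W+|q^\nu-q|)$. Also $W(0)\le C\kappa_\nu$, since $H^3\subset L^\infty$ and $e(0)$ is rigid on each body.

Fix $t_1$ and $\psi$ with $\|\psi\|_{(t_1)}\le1$. Let $\phi_1$ be the orthogonal projection of $\psi$ onto $\cH_{q(t_1)}$ in $L^2(\varrho\,dx)$. It has the same pairing with $e(t_1)$ as $\psi$. It is bounded in $L^2$, so its rigid parts $\xi_i$ are bounded. In the fluid, $\div\phi_1=0$ and $\curl\phi_1=\curl\psi$. Its normal trace is $\xi_i\cdot n$ on $\pt S_i(t_1)$ and zero on $\pt\cO$. Regularity for this div--curl system gives $\|\phi_1\|_{(t_1)}\le C$.

Write $\phi_1=\Lambda[\xi]+\phi'_1$. The field $\phi_1'$ vanishes on the bodies, and it is solenoidal and tangent to $\pt\Omega(t_1)$. Let $\phi'(t)$ be its push-forward by the flow of $u$ from time $t_1$ to time $t$, so that $D_t\phi'=\phi'\cdot\nabla u$. This flow preserves volume and is bounded in $W^{4,\infty}$ modulo the identity, by Lemma \ref{lem-euler}. Also $\Lambda[\xi]\in\cH_{q(t)}$ for every $t\le T$. Therefore $\phi(t)=\Lambda[\xi]+\phi'(t)$ satisfies
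\[
\phi(t)\in\cH_{q(t)},\qquad \|\phi\|_{(t)}+\|D_t\phi\|_{(t)}\le C,\qquad |\phi|+|\nabla\phi|\le C\quad\text{off }\pt\Omega(t).
\]

We have $\sD(J\phi)=J\big(D_t\phi+(e-\lambda)\cdot\nabla\phi\big)+(\sD J)\phi$. So Lemma \ref{lem-diff} gives
\[
\frac d{dt}\int\varrho\,Je\cdot J\phi=\int\varrho\,\big(e\cdot D_t\phi-(e\cdot\nabla u)\cdot\phi\big)+V(\phi)+O\big(\gamma\fd+\|e\|_{L^2}^2\big).
\]
Since $\nabla u\in W^{3,\infty}(\Omega(t))$, the integral on the right is at most $CW$. Moreover $|V(\phi)|\le C\nu(\|\nabla u^\nu\|_{L^2}+\|\nabla u^\nu\|_{L^\infty})$. By the energy identity and \eqref{lip}, its integral over $(0,t_1)$ is at most $C\sqrt{\nu t_1}$. At time $t_1$, replacing $J$ by $I$ costs at most $C|q^\nu-q|(t_1)\le C\int_0^{t_1}\fd\,dt$. Integrate in time, use \eqref{L2}, and take the supremum over $\psi$:
\[
(W+\fd)(t_1)\le C\big(\sqrt{\nu t_1}+\kappa_\nu\big)+C\int_0^{t_1}\gamma\,(W+\fd)\,dt .
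\]
Gronwall's lemma gives the second line of \eqref{rate}.

Finally, $u^\nu-u=(Je)\circ X^{-1}+(\tilde u-u)$. The field $\tilde u-u$ is bounded and is supported in a fixed compact set. It is $O(\fd)$ outside a $C\fd$-neighborhood of $\pt\Omega(t)$. Hence $\|\tilde u-u\|_{L^2}^2\le C\fd$, and the first line of \eqref{rate} follows from \eqref{L2}. This proves Theorem \ref{thm2}. \qed

\medskip
Once $(u,q)$ is known, this proof of \eqref{rate} applies to each single $\nu$ and each datum that is admissible with constant $K_0$.

\subsection{Data that slip, and optimality}\label{sec-sharp}

\begin{proof}[Proof of Corollary \ref{cor}]
Decrease $\delta$ so that $u_0|_{\Omega_0}$ is analytic on $\overline U$. Let $s(y)$ be the trace of $u_0$ from the fluid minus the velocity of the solid. It is an analytic tangent field on $\Gamma$. Write the volume element of $U$ as $\mathsf j(y,z)\,dy\,dz$, with $\mathsf j(y,0)=1$. For $\eta\in(0,1]$, define a corrector of Kato's type \cite{Kato} in the coordinates $(y,z)$ by
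\[
c^\eta=\mathsf j^{-1}\big(\vartheta'(z)\,s-\vartheta(z)(\div_\Gamma s)\,\pt_z\big),\qquad \vartheta(z)=ze^{-z/\eta}\chi(z/4),
\]
and extend it by zero. It is solenoidal, equals $s$ on $\Gamma$, and satisfies $\|c^\eta\|_{L^1}\le C\eta$. The function $ze^{-z/\eta}$ and its derivative are bounded in the sector $|\arg z|<\pi/4$, uniformly in $\eta$. By Cauchy's inequality in the variable $\log z$, the data $u_0-c^\eta$ are admissible with a common constant. Theorem \ref{thm2} with $\eta=\nu$ provides $(u,q)$.

Now fix $\nu$ and let $\eta\to0$. The solutions with data $u_0-c^\eta$ satisfy \eqref{lip}, and \eqref{rate} with $\kappa_\nu\le C\eta$. By \eqref{closed}, \eqref{int}, \eqref{acc} and the equations, they are bounded in the class of strong solutions on every interval $[\tau,T]$ with $\tau>0$. After the change of variables $X_q$, the Aubin--Lions lemma and a diagonal argument give a subsequence that converges to a strong solution on each such interval. The bounds pass to the limit. In particular $\|u^\nu(t)-u(t)\|_{L^2}^2\le C\sqrt{\nu t}$, so $u^\nu(t)\to u_0$ in $L^2$ as $t\to0$.
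\end{proof}

To see that the rates are optimal, let $\cO=\R^d$ and $g=0$. Take one homogeneous ball that spins about its center in a fluid at rest. In the inviscid solution the fluid stays at rest and the spin is constant. Let $u^\nu$ be given by Corollary \ref{cor}, with $\nu$ small. By \eqref{lip}, there is $t_\nu\in[T/2,T]$ with $\|\nabla u^\nu(t_\nu)\|_{L^\infty}\le C\nu^{-1/2}$. The field $u$ has a jump of order one across a fixed part of the sphere, so
\[
\|u^\nu(t_\nu)-u(t_\nu)\|_{L^2}^2\ge c\sqrt\nu .
\]
The same Lipschitz bound and the no-slip condition show that the viscous fluid has kinetic energy at least $c\sqrt\nu$ at time $t_\nu$. The total energy does not increase, so the ball has lost at least that much. Its energy is a fixed quadratic form in $\dot q^\nu$. Therefore $|\dot q^\nu(t_\nu)-\dot q(t_\nu)|\ge c\sqrt\nu$.

\end{document}
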